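# The Diffusive Barrier: A Sharp Speed Limit for Gradient-Free MCMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that gradient-free Markov chain Monte Carlo cannot, in general, do better than diffuse. On a suitable nearly isotropic convex body in $\mathbb R^d$, an algorithm that turns one exact sample into another with $Q$ density evaluations moves a squared distance of at most $(1+Q)/d$, up to logarithmic factors. The bound holds for every $Q$. It allows non-reversible moves, local adaptation, ensembles, and polynomially many bits of tuning chosen with full knowledge of the target. Hit-and-Run attains the bound at every budget up to $d^2$, and its cost of mixing from a warm start is optimal among all gradient-free methods, again up to logarithms. On the same targets, billiard dynamics moves a squared distance of about $Q^2/d$ using $Q$ boundary normals. The main step is a quadratic lower bound for finding an empty half-space in a Gaussian Poisson process.

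## 1. Introduction

Hamiltonian Monte Carlo and the No-U-Turn Sampler (NUTS) [1] owe their efficiency to persistent motion. Gradients bend their trajectories so that they stay in the bulk of the target while travelling far. When only values of the density are available, one would like to obtain the same effect by other means.

The No-Underrun Sampler (NURS) of Bou-Rabee, Carpenter, Liu and Oberdörster [2] is an attempt to do so. It carries the orbit construction of NUTS over to straight lines, which yields an implementable form of Hit-and-Run. Its authors argue that it moves ballistically in the wide part of Neal's funnel. They propose to improve it by adapting the lattice spacing and the direction distribution, the latter with an ensemble of chains.

How far can this program go? Can some combination of orbits, momentum, adaptation and ensembles beat Hit-and-Run on log-concave targets without using gradients? We show that, in the worst case and up to logarithmic factors, none can.

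**Diffusive and ballistic motion.** A sampler is *diffusive* if its squared displacement grows linearly in the work done, and *ballistic* if it grows quadratically. Non-reversible lifts can turn the first behavior into the second [3, 4, 5]. Hit-and-Run itself converges at a ballistic rate on certain ill-conditioned Gaussians [6]. Thus neither the form of a chain nor the absence of gradients obviously rules out acceleration.

**Upper bounds for Hit-and-Run.** The standard test case for gradient-free sampling is the uniform distribution on a convex body, where a density evaluation is a membership query. Lovász and Vempala [7] proved rapid mixing from any interior point. For isotropic bodies, Chen and Eldan [8] obtained a nearly quadratic bound from a warm start, which was sharpened in [9, 10]. Non-log-concave targets are treated in [11].

**Lower bounds.** Rademacher and Vempala [12] proved a nearly quadratic lower bound for estimating volume from membership queries. Nearly quadratic bounds for gradient-free convex optimization appear in [13, 14]. The closest result to ours is Vempala's nearly quadratic lower bound for drawing a uniform sample from a general convex body [15]. A bound on the total cost of one sample does not by itself say where the cost lies. It could be a one-time cost of preconditioning, burn-in or learning the target, after which a well-tuned chain moves quickly.

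**Contributions.** We give the sampler all three for free and show that it is still diffusive.

- Theorem 1 bounds the displacement of an arbitrary gradient-free sampler at every evaluation budget. The target is nearly isotropic, the sampler starts from exact samples, and its tuning may depend on the target in any way.
- Theorem 2 deduces that the spectral gap per evaluation is at most $d^{-2}$, and that mixing from a 2-warm start takes $d^2$ evaluations, up to logarithms.
- Theorems 3 and 4 show that Hit-and-Run attains the barrier and that billiard dynamics breaks it. These two results are short consequences of known techniques.

The mechanism is as follows. At a typical point of our target, about $J=r\sqrt d$ facets are within reach of a move of length $r$, and a successful move must avoid them all. We prove that finding a direction which avoids $J$ random constraints takes about $J^2$ yes-or-no queries (Theorem 5). Hence $Q\gtrsim r^2d$.

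**Origins of the tools.** The target is a variant of Nazarov's random polytope [16]. Revealing the first violated constraint, so that each transcript is a product set, follows [12]. We also use the method of mixtures [17], Gaussian hypercontractivity [18], planting [19], and the reduction from advice to repeated independent instances [20]. The ingredient that we believe to be new is a deconvolution estimate (Lemma 2), used to replace a union bound over directions by a much cheaper mixture.

**Organization of paper.** Section 2 states the barrier and its consequences, and Section 3 proves that it is sharp. Section 4 constructs the target. Section 5 proves the bound for empty half-spaces, and Section 6 deduces Theorem 1. Section 7 discusses limitations and open problems.

## 2. The Diffusive Barrier

Throughout, $d$ exceeds a sufficiently large absolute constant, and $c,C>0$ denote absolute constants. Let $B$ be the closed unit ball of $\mathbb R^d$, and let $\mu_K$ be the uniform distribution on a convex body $K$. Let $\mathcal K_d$ be the class of convex bodies with
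$$B\subset K\subset\sqrt d\,B\qquad\text{and}\qquad \|\mathrm{Cov}(\mu_K)-I\|_{\rm op}\le 5/d .$$

> **Algorithm 1 (Gradient-free sampler).**
>
> **Inputs:** $X_1,\dots,X_n\in\mathbb R^d$ (current states); an independent random seed; an oracle for the non-normalized density $\mathbf 1_K$.
>
> **Query Step:** Choose $y\in\mathbb R^d$ from the inputs, the seed and the earlier answers, and evaluate $\mathbf 1_K(y)$. Repeat or stop.
>
> **Output Step:** Return a point $Y\in\mathbb R^d$ computed from the same data.

All choices are measurable, and computation and memory are unlimited. The number $Q$ of queries may be random and is almost surely finite.

**Theorem 1.** *Let $\ell\ge3\log d$. Let $\mathfrak F$ be a family of at most $\exp(e^\ell)$ gradient-free samplers, each with $1\le n\le e^\ell$ inputs. There is a body $K\in\mathcal K_d$, the intersection of a ball with finitely many half-spaces, such that every sampler in $\mathfrak F$, run on independent inputs $X_i\sim\mu_K$, satisfies*
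$$\mathbb P\Big(\min_{i\le n}|Y-X_i|^2>\ell^{72}\,\frac{1+Q}{d}\Big)\ \le\ \mathrm{TV}\big(\mathrm{Law}(Y),\mu_K\big)+e^{-\ell}. \tag{1}$$

The proof is given in Section 6. We have not optimized the exponent 72.

### 2.1 Samplers covered by the theorem

**Orbits and momentum.** A transition of NURS, Random Walk Metropolis or a slice sampler is an instance of Algorithm 1. So is any number of consecutive transitions, reversible or not. Auxiliary variables such as momenta belong to the seed, provided their initial law given the position does not depend on the target.

**Tuning.** A method with $S$ bits of tuning is a family of $2^S$ samplers. One body works for all of them, so the tuning may be chosen after seeing $K$. It can encode step sizes, a preconditioner, a trained surrogate, or the program itself. If $S$ and $n$ are polynomial in $d$, we may take $\ell=O(\log d)$.

**Ensembles.** For an ensemble method at stationarity [21], the inputs are the walkers and $Y$ is the later position of any one of them. The minimum in (1) is needed because walkers can exchange labels for free.

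### 2.2 Consequences for mixing

**Theorem 2.** *Let $\mathfrak F$ and $K$ be as in Theorem 1, and put $\mu=\mu_K$. Consider a sampler in $\mathfrak F$ with one input $X$, and let $\bar Q=\mathbb EQ$ for $X\sim\mu$.*

*(a) If the sampler leaves $\mu$ invariant, then $\mathbb E|Y-X|^2\le2\ell^{72}(1+\bar Q)/d$. If it is also reversible, its spectral gap is at most $2\ell^{72}(1+\bar Q)/d^2$.*

*(b) If $\mathrm{TV}(\mathrm{Law}(Y),\mu)\le1/10$ whenever $\mathrm{Law}(X)\le2\mu$, then $1+\bar Q\ge c\,d^2/\ell^{72}$.*

*Proof.* (a) Use (1), together with $|Y-X|^2\le4d$ and $e^{-\ell}\le d^{-3}$. Testing the Dirichlet form on the coordinate functions bounds the gap by $\mathbb E|Y-X|^2/(2\,\mathrm{tr}\,\mathrm{Cov}(\mu))$.

(b) Let $X\sim\mu$ and fix a unit vector $v$. The density of $v\cdot X$ is log-concave with variance at least $1/2$, so it is bounded by $\sqrt2$. On each side of its median, the points at distance at least $1/20$ from the median therefore have mass at least $0.42$. Conditioning $X$ on either side gives a law bounded by $2\mu$. Hence $\mathbb P(|v\cdot(Y-X)|\ge1/20)\ge0.32$.

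Now average over a uniform $v$. On the event $|Y-X|^2\le d/20000$, Markov's inequality shows that $|v\cdot(Y-X)|\ge1/20$ has conditional probability at most $0.02$. Thus $\mathbb P(|Y-X|^2>d/20000)\ge0.3$. The right side of (1) is at most $0.2$, so $\ell^{72}(1+Q)\ge d^2/20000$ with probability at least $0.1$. ∎

## 3. Hit-and-Run vs. Billiards

### 3.1 Hit-and-Run attains the barrier

Kook and Vempala [10, Theorem 1.1] prove that if $K$ contains a unit ball, then Hit-and-Run has spectral gap $\lambda\ge c/(d^2\|\mathrm{Cov}(\mu_K)\|_{\rm op}\log d)$.

**Theorem 3.** *Let $K\in\mathcal K_d$. A step of stationary Hit-and-Run $(X_j)$ can be simulated exactly with $O(\log d)$ expected evaluations, and*
$$\mathbb E|X_j-X_0|^2\ge c\min\big\{d,\ j/(d\log d)\big\}.$$
*From any initial law bounded by $2\mu_K$, it reaches total variation distance $1/10$ with $O(d^2\log^2d)$ expected evaluations.*

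*Proof.* To sample on a chord of length $L$, use Neal's shrinkage procedure [22], starting from the corresponding chord of $\sqrt dB$. The shrinking interval always contains the chord of $K$, so the result is exactly uniform. Each rejection multiplies the expected excess length by at most $3/4$. The expected number of trials is therefore $O(1+\log(2\sqrt d/L))$.

Since $B\subset K$, every chord through $x$ has length at least $2(1-\|x\|_K)$, where $\|\cdot\|_K$ is the gauge of $K$. Under $\mu_K$ the variable $\|x\|_K^d$ is uniform on $[0,1]$. This gives the cost $O(\log d)$.

The kernel is an average of orthogonal projections, so it is positive semidefinite. Hence
$$\mathbb E|X_j-X_0|^2\ge2\,\mathrm{tr}\,\mathrm{Cov}(\mu_K)\,\big(1-(1-\lambda)^j\big).$$
The last claim follows from the gap, because a law bounded by $2\mu_K$ remains so after each step. ∎

### 3.2 Gradients break the barrier

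For a uniform target, the counterpart of the gradient is the normal to the boundary, and Hamiltonian motion becomes billiard motion [23]. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. If $\partial K$ is piecewise smooth, the billiard flow $(X_s,V_s)$ is defined almost everywhere and preserves $\mu_K\otimes\gamma$ [24, Chapter 6]. Its mean rate of reflections is the flux through the boundary, $\mathrm{area}(\partial K)/(\sqrt{2\pi}\,\mathrm{vol}K)$.

**Theorem 4.** *Let $K\in\mathcal K_d$ be the intersection of a ball with finitely many half-spaces, and let $0<q\le d/5$. In time $s=q/d$, the stationary billiard makes at most $q$ reflections in expectation, and*
$$\mathbb E|X_s-X_0|^2\ge c\,q^2/(d\log d).$$

*Proof.* The first claim holds because $B\subset K$ implies $\mathrm{area}(\partial K)\le d\,\mathrm{vol}K$.

For the second we use a corrector from hypocoercivity theory [5, 25]. Write $\mu=\mu_K$, $f=x_i-\mu(x_i)$ and $\varsigma^2=\mu(f^2)\ge1/2$. Since $K$ is convex, the Neumann problem $-\Delta h=f$ has a solution $h\in H^2(K)$ with $\mu(\|\nabla^2h\|_F^2)\le\varsigma^2$ [26, Chapter 3]. Moreover $\mu(|\nabla h|^2)\le C_P\varsigma^2$, where the Poincaré constant satisfies $C_P\le C\log d$ [27].

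Put $G_r=V_r\cdot\nabla h(X_r)$. Along almost every chord, $\nabla h$ is absolutely continuous, with end values given by its trace. The Neumann condition makes $G_r$ continuous at reflections. Its derivative $V_r\cdot\nabla^2h(X_r)V_r$ has second moment at most $3\varsigma^2$. Also, $\mathbb E[G_rV_{r,i}]=\mu(\nabla h\cdot\nabla f)=\varsigma^2$. For $r\le1/5$ it follows that
$$\mathbb E[G_0V_{r,i}]\ge\varsigma^2-\sqrt3\,\varsigma r\ge\varsigma^2/2.$$
Integrating over $r\le s$ and applying Cauchy–Schwarz gives $\mathbb E(X_{s,i}-X_{0,i})^2\ge s^2/(8C_P)$. Sum over $i$. ∎

| Method | Oracle | Squared displacement after $Q$ calls | Calls to move distance $\sqrt d$ |
|---|---|---|---|
| Any invariant sampler in $\mathfrak F$ | density | at most $Q/d$ | at least $d^2$ |
| Hit-and-Run | density | at least $Q/d$, for $Q\le d^2$ | at most $d^2$ |
| Billiard | exit point and normal | at least $Q^2/d$, for $Q\le d$ | at most $d$ |

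*Table 1. Motion on the target of Theorem 1, with logarithmic factors omitted.*

## 4. A Random Isotropic Target

From now on assume $3\log d\le\ell\le2d^{1/36}$. In particular, $\ell$ is large. We work in $B$ and rescale by $\sqrt d$ at the end.

Let $g$ be a standard normal variable with density $\gamma_1$, and define $m$ by
$$m\,\mathbb P(g>\ell)=\Lambda:=d/\ell^3 .$$
Since $\mathbb P(g>\ell)\asymp\gamma_1(\ell)/\ell$, we have
$$m\le e^{0.51\ell^2},\qquad m\gamma_1(r)\asymp d/\ell^2\quad\text{for }|r-\ell|\le5/\ell. \tag{2}$$
Let $\mathcal A$ be a Poisson process on $\mathbb R^d$ with intensity $m\gamma$, and set
$$H(x)=\{a:a\cdot x>\ell\},\qquad W=\{x\in B:\mathcal A\cap H(x)=\emptyset\}.$$

Write $\hat x=x/|x|$. Two points $x,y\in B$ are *apart* if $|\hat x-\hat y|\ge1/2$, or if one of them is zero. For nonzero points that are apart, $|\hat x+\hat y|^2\le15/4$, and every $a\in H(x)\cap H(y)$ satisfies $a\cdot(\hat x+\hat y)>2\ell$. Hence
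$$m\gamma(H(x)\cap H(y))\le m\,e^{-8\ell^2/15}\le e^{-\ell^2/50}\qquad\text{if $x,y$ are apart.} \tag{3}$$

Let $v=\mathbb E\,\mathrm{vol}(W)$ and $\zeta=e^{-\ell^2/150}$. Let $\Sigma=\{1-\ell^2/d\le|x|\le1\}$ be a thin outer shell.

**Lemma 1.** *With probability at least $1/2$, the body $W$ is* regular*, meaning that $\sqrt d\,W\in\mathcal K_d$ and*
$$|\mathrm{vol}(W)/v-1|\le\zeta,\qquad\mu_W(\Sigma^c)\le3\zeta,\qquad\sup_{|e|=1}\mu_W\{x:|\hat x-e|<1\}\le\zeta .$$

*Proof.* We have $\mathbb P(x\in W)=e^{-\Lambda(|x|)}$, where $\Lambda(r)=m\,\mathbb P(g>\ell/r)\le\Lambda$. Let $\bar\mu$ be the rotation-invariant law on $B$ with density $e^{-\Lambda(|x|)}/v$. For $r\le1$, (2) gives
$$r\Lambda'(r)=m(\ell/r)\gamma_1(\ell/r)\le m\ell\gamma_1(\ell)\le d/2.$$
So $r^{d/2}e^{-\Lambda(r)}$ is nondecreasing, and scaling yields $\bar\mu(|x|\le r)\le r^{d/2}$. In particular,
$$\bar\mu(\Sigma^c)\le e^{-\ell^2/2},\qquad1-4/d\le\bar\mu(|x|^2)\le1. \tag{4}$$

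Next,
$$\mathbb P(x,y\in W)=\mathbb P(x\in W)\,\mathbb P(y\in W)\,e^{m\gamma(H(x)\cap H(y))}.$$
The last factor lies in $[1,e^\Lambda]$, and (3) bounds it when $x,y$ are apart. A spherical cap $\{|\hat x-e|<1\}$ has normalized measure at most $e^{-d/8}$. For $|f|\le1$ we obtain
$$\mathrm{Var}\Big(v^{-1}\int_Wf\Big)\le\exp(e^{-\ell^2/50})-1+e^{\Lambda-d/8}\le3\zeta^3 .$$
By Chebyshev's inequality, $|v^{-1}\int_Wf-\bar\mu(f)|\le\zeta$ outside an event of probability $3\zeta$.

Apply this to $f=1$, $\mathbf 1_{\Sigma^c}$, $x_i$ and $x_ix_j$. Together with (4), it gives the first two displayed bounds and the covariance condition, outside an event of probability $O(d^2\zeta)$. The cap bound then follows from $\mathrm{vol}(W)\ge\frac12e^{-\Lambda}\mathrm{vol}(B)$.

Finally, outside an event of probability $me^{-d/2}$, all points of $\mathcal A$ have norm at most $2\sqrt d$. In that case $B\subset\sqrt d\,W$. ∎

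## 5. The Cost of Finding a Void

Fix a Borel set $D\subset\mathbb R^d$ and numbers $b\in\mathbb R$ and $J>0$. For a unit vector $u$, define a half-space and a thin slab inside it:
$$V_u=\{a:a\cdot u>b-3/\ell\},\qquad S_u=\{a:|a\cdot u-b|\le1/(2\ell^2)\}.$$
Call $u$ *admissible* if
$$m\gamma(D\cap S_u)\ge J\qquad\text{and}\qquad m\gamma(D\cap V_u)\le\ell^4J .$$

Consider a Poisson process on $D$ with intensity $m\gamma$. An *emptiness query* names any Borel set $H$ and learns whether it contains a point of the process. An algorithm *finds a void* if some queried set is empty of points and contains $D\cap V_u$ for an admissible $u$.

**Theorem 5.** *Let $J\le d$ and $1\le T\le J^2/\ell^{60}$. An adaptive randomized algorithm that makes at most $T$ emptiness queries finds a void with probability at most $e^{-\ell^2/3}$.*

If the process is thinned inside $V_u$, a transcript that finds a void in direction $u$ becomes $e^{cJ}$ times more likely. This would suffice if there were fewer than $e^{cJ}$ directions, but a net of the sphere is far larger.

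We therefore describe $u$ only through a noisy observation $\xi=u/\sigma+z$ with $z\sim\gamma$. Mixing over $\xi$ costs a factor $e^{1/\sigma^2}$, regardless of the dimension. The next lemma shows that $\xi$ still suffices to imitate the thinning on every set of Gaussian measure well above $e^{-k}$, provided $\sigma^2k$ is small.

Let $\Pi_j$ be the projection of $L^2(\gamma)$ onto the span of the Hermite polynomials of degree $j$. Norms are taken with respect to $\gamma$.

**Lemma 2.** *Let $\psi:\mathbb R\to\mathbb R$ be smooth, with $|\psi^{(j)}|\le\Omega^j\omega$ for all $j\ge0$, where $\omega:\mathbb R\to[0,1]$ is measurable. Let $k\ge1$, $q\ge2$ and $\sigma>0$ satisfy*
$$\vartheta:=\sigma\sqrt q\,\Omega(\sqrt k+\Omega)\le1/2.$$
*Define a bounded linear operator on $L^2(\gamma)$ by*
$$\mathcal Df=\sum_{j\ge0}c_j\sigma^j\,\Pi_jf,\qquad c_j=\mathbb E\,\psi^{(j)}(g).$$
*Then, for every $f\in L^2(\gamma)$ and every unit vector $u$,*
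$$\Big\|\mathcal Df(u/\sigma+\cdot)-\int f(a)\psi(a\cdot u)\,\gamma(da)\Big\|_q\le2\vartheta\,\big\|f(a)\,\omega(a\cdot u)\big\|_{1+1/k}.$$

The operator $\mathcal D$ does not depend on $u$. We prove the theorem first and the lemma afterwards.

*Proof of Theorem 5.* We may fix the seed and assume that exactly $T$ queries are made. We may also assume that an admissible direction exists, so that $\gamma(D)\ge J/m\ge e^{-\ell^2}$. The hypotheses give $J\ge\ell^{30}$ and $T\le d^2$. Set
$$\sigma^2=\ell/J,\qquad k=J/\ell^{21}\ge\ell^9,\qquad q=4\ell^2,\qquad\Omega=12\ell^3 .$$
Then $\vartheta\le48\ell^{-6}$.

**Step 1: Transcripts.** Reveal the number $M$ of points. Given $M$, the points $a_1,\dots,a_M$ are independent with law $\gamma(\cdot\mid D)$. Answer a query $H$ by asking "is $a_i\in H$?" for $i=1,2,\dots$ until the first yes. Record that index, or $0$ if there is none. The transcript $\tau$ consists of $M$ and the $T$ recorded indices.

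Each point carries the set of positions consistent with the answers so far. This set starts as $D$, and each question about the point splits it in two and keeps one part. If $P_1,\dots,P_M$ are the final sets, then
$$\mathbb P(\tau)=e^{-m\gamma(D)}\frac{(m\gamma(D))^M}{M!}\,e^{-I(\tau)},\qquad I(\tau)=\sum_{i\le M}\log\frac{\gamma(D)}{\gamma(P_i)} .$$

Call $\tau$ *typical* if $M\le e^{\ell^2}$ and $I(\tau)\le3\ell^2(T+1)$. There are at most $e^{2\ell^2(T+1)}$ transcripts with $M\le e^{\ell^2}$, and $\mathbb P(\tau)\le e^{-I(\tau)}$. With Markov's inequality for $M$, this gives
$$\mathbb P(\tau\text{ is not typical})\le e^{-0.49\ell^2}+e^{-\ell^2}. \tag{5}$$

Call a set *small* if its $\gamma$-measure is below $e^{-k/2}$, and *large* otherwise. A small final set contributes at least $k/4$ to $I(\tau)$. A typical transcript therefore has at most
$$24\ell^2T/k\le J/\ell \tag{6}$$
small final sets.

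**Step 2: A bump function.** Let $R$ be an even integer in $[3\ell^2,4\ell^2]$, let $F(r)=\sin(r)/r$, and put
$$\psi(r)=F(\ell(r-b))^R.$$
Then $0\le\psi\le1$. Since $F(r)\ge1-r^2/6$, we have $\psi(a\cdot u)\ge1/2$ on $S_u$.

All derivatives of $F(r)=\int_0^1\cos(rs)\,ds$ are bounded by 1. The product rule gives
$$|\psi^{(j)}(r)|\le(R\ell)^j\,|F(\ell(r-b))|^{(R-j)_+}.$$
For $r\le b-3/\ell$ we have $|F(\ell(r-b))|\le1/3$, so the right side is at most $(3R\ell)^j3^{-R}$. Thus Lemma 2 applies with $\omega=1$ on $(b-3/\ell,\infty)$ and $\omega=e^{-3\ell^2}$ elsewhere.

**Step 3: Alternative laws.** Only countably many sets $P$ occur in transcripts. Fix a Borel version of each $\mathcal D\mathbf 1_P$. For $\xi\in\mathbb R^d$ let
$$\nu(P)=\gamma(P)-\tfrac12\mathcal D\mathbf 1_P(\xi),$$
and let $w(P)$ be the point of $[\gamma(P)/4,\,2\gamma(P)]$ nearest to $\nu(P)$. For almost every $\xi$, the function $\nu$ is additive across every split.

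Define a probability law $\mathbb P_\xi$ on transcripts as follows. Draw $M$ from the Poisson law with mean $mw(D)$. When a set $P$ is split into $P'$ and $P''$, keep $P'$ with probability
$$\frac{w(P')}{w(P')+w(P'')}\quad\text{if $P$ is large},\qquad\frac{\gamma(P')}{\gamma(P)}\quad\text{if $P$ is small}.$$

Let $P_i^*$ be the first small set carried by point $i$, or its final set if there is no small one. The likelihood ratio telescopes:
$$\frac{\mathbb P_\xi(\tau)}{\mathbb P(\tau)}=e^{m(\gamma(D)-w(D))}\ \prod_{i\le M}\frac{w(P_i^*)}{\gamma(P_i^*)}\ \prod_{\text{splits of large }P}\frac{w(P)}{w(P')+w(P'')}. \tag{7}$$

**Step 4: A lower bound on the ratio.** Fix a typical transcript $\tau$ that finds a void in direction $u$. At most $1+2MT\le e^{2\ell^2}$ sets occur in it, counting both parts of every split.

For $0\le f\le1$ we have
$$\|f\|_{1+1/k}\le\Big(\int f\,d\gamma\Big)^{k/(k+1)}\le e\Big(\int f\,d\gamma+e^{-k}\Big).$$
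A random variable exceeds $e$ times its $L^q$ norm with probability at most $e^{-q}$. Since $2e^2\vartheta\le\ell^{-5}$, Lemma 2 and a union bound give a set $G_\tau$ of values of $\xi$, of probability at least $1/2$ under $\mathcal N(u/\sigma,I)$, on which $\nu$ is additive and all these sets satisfy
$$\Big|\mathcal D\mathbf 1_P(\xi)-\int_P\psi(a\cdot u)\,d\gamma\Big|\le\ell^{-5}\big(\gamma(P\cap V_u)+e^{-3\ell^2}\gamma(P)+e^{-k}\big). \tag{8}$$

Let $\xi\in G_\tau$. Since $0\le\psi\le1$, (8) implies $|w(P)-\nu(P)|\le e^{-k}$. We bound the factors in (7) in turn.

- *The exponential.* Admissibility and (8) give $m(\gamma(D)-w(D))\ge J/4-J/(2\ell)-1$.
- *Large final sets.* Every point was tested against the empty set containing $D\cap V_u$, so $P_i\cap V_u=\emptyset$. By (8), $w(P_i)/\gamma(P_i)\ge1-e^{-3\ell^2}-2e^{-k/2}$. There are at most $e^{\ell^2}$ such factors, so their product is at least $1/2$.
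- *Small final sets.* Each factor is at least $1/4$. By (6), their product is at least $4^{-J/\ell}$.
- *Splits.* For large $P$, additivity gives $w(P')+w(P'')\le w(P)+3e^{-k}\le w(P)(1+12e^{-k/2})$. There are at most $e^{2\ell^2}$ splits, so their product is at least $1/2$.

Hence $\mathbb P_\xi(\tau)\ge e^{J/5}\,\mathbb P(\tau)$ for all $\xi\in G_\tau$.

**Step 5: Mixing over $\xi$.** The density of $\mathcal N(u/\sigma,I)$ with respect to $\gamma$ has second moment $e^{1/\sigma^2}$. By Cauchy–Schwarz, $\gamma(G_\tau)\ge\frac14e^{-J/\ell}$. Therefore
$$\int\mathbb P_\xi(\tau)\,\gamma(d\xi)\ge e^{J/6}\,\mathbb P(\tau).$$
The left side sums to one over all transcripts. So the typical transcripts that find a void have total probability at most $e^{-J/6}$. Adding (5) proves the theorem. ∎

*Proof of Lemma 2.* The operator $\mathcal D$ is bounded because $|c_j|\sigma^j\le(\sigma\Omega)^j\le1$. It commutes with rotations, so we may take $u=e_1$.

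For $h\in L^2(\gamma)$ write $h_\alpha=\int h\,\mathrm{He}_\alpha\,d\gamma$, so that $h=\sum_\alpha h_\alpha\mathrm{He}_\alpha/\alpha!$. If $h$ is smooth with polynomially bounded derivatives, then $h_\alpha=\int\partial^\alpha h\,d\gamma$.

First let $f$ be a polynomial, and set $A(z)=\mathcal Df(e_1/\sigma+z)$. We use the translation formula
$$\mathrm{He}_\alpha(z+e_1/\sigma)=\sum_i\binom{\alpha_1}{i}\sigma^{-i}\,\mathrm{He}_{\alpha-ie_1}(z).$$
Regard $\psi$ as a function of $a_1$. For $|\beta|=j$, the formula gives the first equality in
$$A_\beta=\sigma^j\sum_{i\ge0}\frac{c_{j+i}\,f_{\beta+ie_1}}{i!}=\sigma^j\int\partial^\beta f\ \psi^{(j)}\,d\gamma=\sigma^j\sum_{i\le\beta_1}(-1)^i\binom{\beta_1}{i}\big(f\psi^{(j+i)}\big)_{\beta-ie_1}.$$
The second equality is Parseval's identity, and the third is Gaussian integration by parts. In particular, $A_0=\int f\psi\,d\gamma$.

Since $\beta!=(\beta-ie_1)!\;i!\binom{\beta_1}{i}$, the triangle inequality yields
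$$\|\Pi_jA\|_2\le\sigma^j\sum_{i\le j}\binom ji\big\|\Pi_{j-i}(f\psi^{(j+i)})\big\|_2 .$$
Gaussian hypercontractivity [18] implies, for all $h\in L^2(\gamma)$ and $r\ge0$,
$$\|\Pi_rh\|_2\le k^{r/2}\|h\|_{1+1/k},\qquad\|\Pi_rh\|_q\le q^{r/2}\|\Pi_rh\|_2 .$$
Consequently,
$$\|\Pi_jA\|_q\le(\sigma\sqrt q)^j\sum_{i\le j}\binom jik^{(j-i)/2}\,\Omega^{j+i}\,\|f\omega\|_{1+1/k}=\vartheta^j\,\|f\omega\|_{1+1/k}.$$
Summing over $j\ge1$ proves the claim for polynomials.

For general $f$, take polynomials $f_n\to f$ in $L^2(\gamma)$. Along a subsequence, $\mathcal Df_n\to\mathcal Df$ Lebesgue-almost everywhere. Fatou's lemma gives the claim. ∎

## 6. Proof of the Diffusive Barrier

To handle all samplers in $\mathfrak F$ at once, we must show that a given sampler violates (1) on the random target with extremely small probability. A sampler that violates (1) makes many fast moves when it is run repeatedly. Each of these moves finds a void in a part of $\mathcal A$ that earlier runs have not seen, so the bounds from Theorem 5 multiply.

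*Proof of Theorem 1.* If $\ell^{72}\ge4d^2$, the event in (1) forces $Y\notin K$, and $K=\sqrt dB$ works. Otherwise the assumption of Section 4 holds.

We take $K=\sqrt d\,W$ and rescale the samplers so that they act on $W$. Queries outside $B$ carry no information and are ignored in what follows. Call a run *fast* if
$$\min_i|Y-X_i|^2>\ell^{72}(1+Q)/d^2 . \tag{9}$$
Fix a sampler, and call $W$ *bad* if it is regular and (1) fails. We will prove
$$\mathbb P(W\text{ is bad})\le4\exp(-e^{2\ell}/3). \tag{10}$$
The theorem then follows from Lemma 1 and a union bound over $\mathfrak F$.

**Repeated runs.** Given $W$, perform $N=\lceil e^{3\ell}\rceil$ independent runs, each with its own inputs and seed. Abort a run if it needs more than $4d^2$ queries. Otherwise, end it with one extra query at its output. A fast run with $Y\in W$ is never aborted. There are at most $e^{5\ell}$ inputs and queries in total.

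We use three definitions.

- The inputs are *spread* if all $Nn$ of them lie in $\Sigma$ and their directions are at pairwise distance at least 1.
- The *sites* of run $j$ are the inputs of the other runs and the queries of the earlier runs.
- A run *wins* if it is fast and its output lies in $W\cap\Sigma$ and is apart from all its sites.

Let $\mathcal E$ be the event that the inputs are spread and at least $Ne^{-\ell}/2$ runs win.

**A bad body gives many wins.** Condition on a bad $W$. Using an extra coin, mark the output of each run so that the marked outputs have the sub-probability law $\mathrm{Law}(Y)\wedge\mu_W$. An output is unmarked with probability $\mathrm{TV}(\mathrm{Law}(Y),\mu_W)$. Since (1) fails, each run is fast and marked with probability greater than $e^{-\ell}$. By Chebyshev's inequality, with probability at least $3/4$ this happens in at least $Ne^{-\ell}/2$ runs.

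The law of a marked output is bounded by $\mu_W$, and each run is independent of its sites. By regularity and a union bound, the following hold outside an event of probability $e^{11\ell}\zeta\le1/4$: the inputs are spread, and every marked output lies in $W\cap\Sigma$ and is apart from its sites. Thus
$$\mathbb P(\mathcal E\mid W)\ge1/2\qquad\text{for bad }W. \tag{11}$$

**Planting the inputs.** Define a law $\mathbb P^*$ as follows. Draw all the inputs independently from $\bar\mu$. Draw $\mathcal A$ conditioned on all inputs lying in $W$, and then perform the runs. Under $\mathbb P^*$, given the inputs, $\mathcal A$ is a Poisson process with intensity $m\gamma$ on the complement of the union of their half-spaces $H(x)$.

The true law has density
$$\frac{d\mathbb P}{d\mathbb P^*}=\Big(\frac v{\mathrm{vol}(W)}\Big)^{Nn}\exp\Big(\sum_xm\gamma(H(x))-m\gamma\big(\textstyle\bigcup_xH(x)\big)\Big),$$
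where $x$ ranges over the inputs. The exponent is at most the sum of $m\gamma(H(x)\cap H(x'))$ over pairs of inputs. By (3) and Lemma 1,
$$d\mathbb P/d\mathbb P^*\le2\qquad\text{if $W$ is regular and the inputs are spread.} \tag{12}$$

Let $\mathcal G_j$ be generated by all inputs, all seeds, and the points of $\mathcal A$ in $H(y)$ for every query $y$ made before run $j$. It determines which of the earlier runs won.

**Lemma 3.** *If the inputs are spread, then $\mathbb P^*(\text{run }j\text{ wins}\mid\mathcal G_j)\le e^{-2\ell}$.*

Given the lemma, successive conditioning shows that
$$\mathbb E^*\big[\mathbf 1_{\text{spread}}\,e^{\#\text{wins}}\big]\le(1+2e^{-2\ell})^N.$$
Hence
$$\mathbb P^*(\mathcal E)\le\exp\big(2Ne^{-2\ell}-Ne^{-\ell}/2\big)\le\exp(-e^{2\ell}/3).$$
By (11) and (12), $\frac12\mathbb P(W\text{ is bad})\le2\,\mathbb P^*(\mathcal E)$. This is (10). ∎

*Proof of Lemma 3.* Let $U$ be the complement of the union of the sets $H(y)$, where $y$ ranges over all inputs and all queries of earlier runs. Each earlier query is determined by the information revealed before it. So, given $\mathcal G_j$, the restriction of $\mathcal A$ to $U$ is Poisson with intensity $m\gamma$, and the rest of $\mathcal A$ is known.

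Let $D\subset U$ be a window determined by $\mathcal G_j$, and condition also on $\mathcal A\setminus D$. A membership query at $y$ can then be answered by one emptiness query for $H(y)$ to the process on $D$. Thus Theorem 5 applies to the first $T$ queries of run $j$. We use it with
$$J=d\,s_0/\ell^5,\qquad T=\lfloor J^2/\ell^{60}\rfloor,$$
for each of the following choices for which $T\ge1$:

- *Long moves:* $s_0=1$, $D=U$ and $b=\ell+4/\ell$.
- *Short moves:* $s_0\in[1/d,1/\ell]$ is a power of two, $x$ is an input of run $j$, $D=U\cap\{\ell-s_0<a\cdot x\le\ell\}$ and $b=7$.

There are at most $1+n\ell$ choices, and $(1+n\ell)e^{-\ell^2/3}\le e^{-2\ell}$. It therefore suffices to show that a winning run finds a void for one of them.

Suppose run $j$ wins with output $Y$. Since the inputs are spread, this run has an input $x$ such that $Y$ is apart from all its other inputs. The output is also apart from all sites. By (3),
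$$m\gamma\big(H(Y)\setminus(U\cup H(x))\big)\le e^{5\ell}e^{-\ell^2/50}\le1. \tag{13}$$

Put $s=|Y-x|$. By (9), $s>\ell^{36}/d$. In both cases below we choose $s_0$ with $s\le2s_0$. Then (9) gives
$$1+Q\le4d^2s_0^2/\ell^{72}=4J^2/\ell^{62},$$
so $1+Q\le T$. The query $H(Y)$ is therefore among the first $T$, and it is empty of points. It remains to find an admissible $u$ with $D\cap V_u\subset H(Y)$.

**Case $s\ge1/\ell$.** Take $s_0=1$ and $u=\hat Y$. Since $Y\in\Sigma$,
$$V_u=\{a\cdot\hat Y>\ell+1/\ell\}\subset H(Y),$$
and so $m\gamma(V_u)\le\Lambda\le\ell^4J$. By (2), $m\gamma(S_u)\ge cd/\ell^4$.

The angle $\alpha$ between $x$ and $Y$ is at least $s-2\ell^2/d\ge1/(2\ell)$. Given $a\cdot u=r$ with $r\in[\ell,\ell+5/\ell]$, the variable $a\cdot\hat x$ is distributed as $r\cos\alpha+g\sin\alpha$. This is at most $\ell$ whenever $g\le-20$, because either $\cos\alpha\le0$ or $\sin\alpha\ge1/(4\ell)$.

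Hence a constant fraction of the mass of $S_u$ lies outside $H(x)$. By (13), $m\gamma(D\cap S_u)\ge c\ell J-1\ge J$. So $u$ is admissible.

**Case $s<1/\ell$.** Take the power of two $s_0$ with $s/2<s_0\le s$. Write $Y=\beta x+\rho u$, where $u$ is a unit vector orthogonal to $x$ and $\rho\ge0$. Since $x,Y\in\Sigma$,
$$|1-\beta|=\frac{\big||x|^2-|Y|^2+s^2\big|}{2|x|^2}\le\frac{2\ell^2}d+s^2\le\frac{2s}\ell,\qquad\rho\ge s-|1-\beta|\ge\frac s2 .$$

Let $L=\{a:\ell-s_0<a\cdot x\le\ell\}$. For $a\in L\cap V_u$ we have $a\cdot u>6$, so
$$a\cdot Y>(1-2s/\ell)(\ell-s)+3s\ge\ell .$$
Thus $D\cap V_u\subset L\cap V_u\subset H(Y)$.

By (2), $m\gamma(L)\asymp ds_0/\ell^2=\ell^3J$, which gives $m\gamma(D\cap V_u)\le\ell^4J$. Under $\gamma$, the variables $a\cdot x$ and $a\cdot u$ are independent, so $m\gamma(L\cap S_u)\ge c\ell J$. The set $L\cap S_u$ lies in $H(Y)$ and is disjoint from $H(x)$. By (13), $m\gamma(D\cap S_u)\ge c\ell J-1\ge J$. So $u$ is admissible. ∎

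## 7. Conclusion & Outlook

On nearly isotropic convex bodies, the best squared displacement that a gradient-free sampler can guarantee with $Q\ge1$ evaluations is $\min\{Q/d,\,d\}$, up to logarithmic factors. Hit-and-Run already achieves it. Orbits, momentum, ensembles and tuning of polynomial size cannot improve this worst-case rate, whereas boundary normals give ballistic motion.

The result is asymptotic, and its target has a hard boundary. It does not conflict with the gains reported in [2, 6], which concern ill-conditioned Gaussians and funnels. Nor does it apply to smooth, well-conditioned densities, for which Random Walk Metropolis is already faster. The following questions remain open:

- **Logarithms.** Is the optimal cost of mixing from a warm start exactly of order $d^2$?
- **Explicit targets.** Does the barrier hold for a randomly rotated cube when no tuning is given? Our proof uses the independence of the facet normals.
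- **Smoothness.** How does the optimal displacement interpolate between hard boundaries and well-conditioned potentials when values are exact?
- **Memory.** On ill-conditioned targets, can a sampler that stores much less than a dense preconditioner still mix at a cost polynomial in $d$ and the logarithm of the condition number?
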